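\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{defin}{Definition}
\newtheorem{lem}{Lemma}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Ok}{{\mathcal O}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ze}{\zeta}
\newcommand{\si}{\sigma}
\newcommand{\Om}{\Omega}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\title[Constant angle caustics and irreducibility]
{Constant angle caustics and the Gutkin--Lagarias polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{capillary floating, billiard, constant angle caustics,
irreducible polynomials, Newton polygons, resultants}

\subjclass[2020]{37C83, 11R09, 52A10, 76B45}


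\begin{abstract}
We prove Gutkin's conjecture that the equations $\tan nx=n\tan x$
with distinct $n>1$ have no common solutions in $(0,\pi/2)$. We
then prove a stronger conjecture of Gutkin and Lagarias: for every
$n\ge4$ the polynomial $(n-1)(z^{n+1}-1)-(n+1)(z^n-z)$, with its
roots $\pm1$ removed, is irreducible over $\Q$. This yields an
unconditional classification of billiard tables with a constant
angle caustic, and of convex cylinders that float in every
orientation at a given contact angle. No smoothness is assumed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction: Floating at a constant angle and an
irreducibility problem} \label{intro}

Consider an infinite cylinder with a convex cross-section $\Om$,
lying on a liquid in the absence of gravity. It floats in neutral
equilibrium when the flat surface of the liquid meets it on both
sides at the prescribed contact angle $\ga$. Finn \cite{Finn} asked
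which $\Om$ can do so in every orientation. Discs can for all
$\ga$, and domains of constant width can for $\ga=\pi/2$.

Gutkin \cite{Gut} recognized this as a question about billiards.
The chords that leave $\partial\Om$ at the angle $\de=\pi-\ga$ must
form an invariant curve of the billiard map, called a {\em constant
angle caustic}. He proved that a smooth, strictly convex table has
such a caustic with $\de\ne\pi/2$ exactly when every harmonic
$n\ge2$ present in its radius of curvature satisfies
\begin{equation} \label{tan_eq}
\tan n\de=n\tan\de.
\end{equation}
The same equation governs infinitesimal deformations of circular
bicycle tracks \cite{Tab}. For versions of the problem in other
geometries and in higher dimensions, see \cite{ASTW,Bia}.

To turn this criterion into a list of domains, one has to know
whether an angle can solve equation~\eqref{tan_eq} for two values
of $n$. Gutkin conjectured that it cannot, and also that the
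solutions are incommensurable with $\pi$. The classification
theorems in the last section of \cite{Gut} are conditional on these
two statements. The second was proved by Cyr \cite{Cyr}. The first
was verified in \cite{Gut} for several special families of pairs
and for a set of pairs of density one.

The density result comes from number theory. The substitution
$z=e^{2i\de}$ transforms equation~\eqref{tan_eq} into $S_n(z)=0$,
where
$$
S_n(z)=(n-1)(z^{n+1}-1)-(n+1)(z^n-z).
$$
In 1991 Gutkin and Lagarias conjectured that for every $n\ge4$ this
polynomial becomes irreducible over $\Q$ once its roots $\pm1$ are
removed; see Conjecture~3 in \cite{BFLT}. Borisov, Filaseta, Lam
and Trifonov \cite[Theorem~4]{BFLT} proved this for a set of $n$ of
density one. In the present work we prove both Gutkin's conjecture
on common solutions and the irreducibility conjecture in full.

\medskip

The solutions of equation~\eqref{tan_eq} correspond to the critical
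points of the Chebyshev polynomial $U_{n-1}$. The two conjectures
are therefore analogues of those of Stieltjes on Legendre
polynomials, which were recently proved by Deng \cite{Deng1,Deng2}.
Our proof of irreducibility has the same plan as \cite{Deng2}: it
compares real and $p$-adic estimates for the resultant of two
hypothetical factors. Nguyen-Dang \cite{ND} has extended Deng's
comparison to Jacobi polynomials, obtaining among other results the
irreducibility of the derivatives of Legendre polynomials. We know
of no earlier proof of either conjecture for $S_n$.

A particular feature of $S_n$ is that only the primes dividing
$n(n^2-1)$ carry information. Newton polygons at such primes were
already used in \cite{BFLT}. To reach every $n$, we need estimates
that hold however this number factors, in particular when it is a
product of high powers of small primes.

\medskip

The paper is organized as follows. In section~\ref{bodies} we
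extend Gutkin's criterion to arbitrary convex bodies. In
section~\ref{polys} we estimate the leading coefficients of the
factors of $S_n$. This already gives a short proof of Gutkin's
conjecture, Theorem~\ref{disjoint_thm}. Sections~\ref{padic}
and~\ref{real} bound the resultant of two factors from above and
from below. In section~\ref{irred} we show that these bounds are
incompatible, which proves our main result,
Theorem~\ref{irred_thm}. All constants are explicit, and no value
of $n$ is left to a computer.

Section~\ref{impli} contains the applications.
Theorems~\ref{billiard_thm} and~\ref{float_thm} classify the bodies
in question; they use only sections~\ref{bodies} and~\ref{polys}.
Theorem~\ref{angles_thm} describes the arithmetic of the angles.

\section{Constant angles of a convex body} \label{bodies}

A {\em convex body} is a compact convex set $\Om\subset\C$ with
nonempty interior. It is {\em regular} if its boundary is of class
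$C^2$ and has positive curvature. Let $h(\theta)$ be the support
function of $\Om$, and let $\Om(\theta)$ be the set of boundary
points at which $e^{i\theta}$ is an outer normal.

\begin{defin} \label{angle_def}
A number $\de\in(0,\pi)$ is a {\em constant angle} of $\Om$ if for
every $\theta$ some line orthogonal to $e^{i\theta}$ meets both
$\Om(\theta-\de)$ and $\Om(\theta+\de)$.
\end{defin}

If $\Om$ is regular, the two sets are points, and the chord joining
them makes the angle $\de$ with the boundary at both ends. Hence
$\de$ is a constant angle if and only if the set $\Ga_\de$ of phase
points with reflection angle $\de$ is invariant under the billiard
map. The map then acts on $\Ga_\de$ by $\theta\mapsto\theta+2\de$,
with rotation number $\de/\pi$.

For $n\ge2$ let $A_n$ be the set of solutions $\de\in(0,\pi)$ of
\begin{equation} \label{sin_eq}
\sin n\de\,\cos\de=n\cos n\de\,\sin\de,
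\end{equation}
and set $B_n=A_n\cap(0,\pi/2)$. The set $A_n$ is symmetric about
$\pi/2$, and it contains $\pi/2$ exactly when $n$ is odd. For
$\de\ne\pi/2$, equations~\eqref{tan_eq} and~\eqref{sin_eq} are
equivalent. For regular bodies the following statement is
\cite[Theorem~1]{Gut}.

\begin{prop} \label{fourier_prop}
Let $\Om$ be a convex body, and let $h_n$ be the Fourier
coefficients of its support function. Then $\de$ is a constant
angle of $\Om$ if and only if $h_n=0$ for all $n\ge2$ such that
$\de\notin A_n$.
\end{prop}
\begin{proof}
The function $h$ is Lipschitz. Wherever it is differentiable,
$\Om(\theta)$ is the single point
$(h(\theta)+ih'(\theta))e^{i\theta}$. Thus, for almost every
$\theta$, the condition in Definition~\ref{angle_def} reads
$$
\bigl(h(\theta+\de)-h(\theta-\de)\bigr)\cos\de
=\bigl(h'(\theta+\de)+h'(\theta-\de)\bigr)\sin\de.
$$
By compactness, the set of $\theta$ satisfying the condition is
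closed. So it holds everywhere if and only if this identity holds
almost everywhere. In terms of Fourier coefficients the identity
says that
$$
h_n\,(\sin n\de\cos\de-n\cos n\de\sin\de)=0,\qquad n\in\Z.
$$
This is automatic for $|n|\le1$, and $h_{-n}=\bar h_n$.
\end{proof}

\section{A family of polynomials and the leading coefficients of
their factors} \label{polys}

\subsection{Notation and identities}
Let $n\ge2$. Set $\ep=0$ if $n$ is even and $\ep=1$ if $n$ is odd,
and put
$$
\eta=2-\ep,\qquad a=\frac{\eta(n-1)}2,\qquad b=\frac{\eta(n+1)}2,
\qquad c=\eta n,\qquad N=abc.
$$
The integers $a,b,c$ are pairwise coprime, $a+b=c$, $b-a=\eta$, and
$6\mid N$. The primitive multiple of $S_n$ is
$$
G(z)=z^n(az-b)+bz-a.
$$
The following identities are checked directly:
\begin{gather}
G(e^{2i\de})=2i\eta\,e^{i(n+1)\de}
(n\cos n\de\sin\de-\sin n\de\cos\de), \label{trig_id}\\
z(az-b)G'(z)=\bigl((n+1)az-nb\bigr)G(z)-nab(z-1)^2,
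\label{diff_id}\\
G(z)=\frac{N}{3\eta^2}(z-1)^3+O\bigl((z-1)^4\bigr), \label{one_id}\\
G(-1)=-2c\quad(n\text{ even}),\qquad
G(-1)=0,\ \ G'(-1)=-4ab\quad(n\text{ odd}), \label{minus_id}\\
|az-b|^2=\eta^2+ab|z-1|^2\quad\text{for }|z|=1. \label{abs_id}
\end{gather}

The points of $A_n$ are the critical points of
$\sin n\de/\sin\de$. By Rolle's theorem there is one in each
interval $(j\pi/n,(j+1)\pi/n)$, $1\le j\le n-2$. Together with the
triple root $1$, they account for all $n+1$ roots of $G$. In
particular, $A_2$ is empty and $A_3=\{\pi/2\}$. From now on
$n\ge4$. Set
$$
F(z)=F_n(z)=\frac{G(z)}{(z-1)^3(z+1)^{\ep}},\qquad
D=\deg F=n-2-\ep.
$$
This is a primitive integer polynomial with leading coefficient
$a$. Its roots are the numbers $e^{\pm2i\de}$, $\de\in B_n$. They
are simple and nonreal, and they satisfy $|z-1|>2\sin(\pi/n)$.

By a {\em factor} of $F$ we mean a nonconstant divisor in $\Z[z]$
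with positive leading coefficient. By Kronecker's theorem, claim~1
below is equivalent to the theorem of Cyr \cite{Cyr}. We give a
direct proof.

\begin{lem} \label{lead_lem}
Let $f$ be an irreducible factor of $F$, of degree $d$ and with
leading coefficient $\ell$.

\noindent {\em 1}. We have $\ell\ge2$.

\noindent {\em 2}. The degree $d$ is even, and $\ell^{n-1}\le c^d$.

\noindent {\em 3}. The leading coefficients of $f$ and $F/f$ are
coprime.
\end{lem}
\begin{proof}
Since $F_4=3z^2+4z+3$, claim~1 holds for $n=4$. Let $n\ge5$. Every
root $\al$ of $F$ satisfies
$$
(\al^n+1)(a\al-b)=-\eta(\al+1).
$$
Hence $\al^n+1\ne0$, and by equation~\eqref{abs_id}
$$
|(\al-1)(\al^n+1)|<\frac{2\eta}{\sqrt{ab}}=\frac4{\sqrt{n^2-1}}<1.
$$
If $\ell=1$ and $f(\al)=0$, then $(\al-1)(\al^n+1)$ is a nonzero
algebraic integer with all conjugates in the open unit disc. This
is impossible, which proves claim~1.

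The degree is even because $f$ has no real roots. Let $H$ be the
absolute multiplicative Weil height, and let $f(\al)=0$. The roots
of $f$ lie on the unit circle, so $H(\al)=\ell^{1/d}$. From
$\al^n=(b\al-a)/(b-a\al)$ we obtain $H(\al)^n\le(a+b)H(\al)$, which
is claim~2.

If a prime $p$ divides $a$, then $G\equiv-bz(z^{n-1}-1)\pmod p$.
Thus $F$ has degree $D-1$ modulo $p$, and claim~3 follows.
\end{proof}

\subsection{Common roots}
The following theorem establishes Conjectures~1 and~2 of
\cite{Gut}.

\begin{thm} \label{disjoint_thm}
The sets $B_n$, $n\ge2$, are pairwise disjoint.
\end{thm}
\begin{proof}
Let $4\le n<n'$, and let $a',b',\eta'$ correspond to $n'$. Suppose
that $F_n$ and $F_{n'}$ have a common irreducible factor $f$. Its
leading coefficient $\ell$ has a prime divisor $p$, by
Lemma~\ref{lead_lem}. Then $p$ divides $a$ and $a'$, and it does
not divide $bb'$.

Let $v$ be the valuation on $\overline{\Q}_p$ with $v(p)=1$. Since
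$f$ is primitive and $|f(0)|=\ell$, it has a root $\al$ with
$v(\al)>0$. The equation $b\al-a=\al^n(b-a\al)$ gives
$v(\al-a/b)=nv(\al)$, and hence $v(\al)=v(a)\ge1$. In the same way
$v(\al-a'/b')=n'v(\al)$. Therefore $p^n$ divides the positive
integer
$$
a'b-ab'=\eta\eta'(n'-n)/2\le2(n'-n).
$$
Thus $n'\ge n_0$, where $n_0=2^{n-1}+n\le2^n$.

On the other hand, $\deg f\le n-2$. Claim~2 of
Lemma~\ref{lead_lem}, applied to $F_{n'}$, gives
$2^{n'-1}\le(2n')^{n-2}$. The function $(x-1)/\log_2(2x)$ increases
for $x\ge1$, so $n_0-1\le(n-2)(n+1)$. This means that
$2^{n-1}\le(n-1)^2-2$, which is false for $n\ge4$.
\end{proof}

\section{The resultant of two factors: An upper bound}
\label{padic}

We fix a prime $p$ and set $k=v(N)$, where $v(p)=1$. Let $K$ be the
completion of the maximal unramified extension of $\Q_p$, and let
$\Ok$ be its ring of integers. Roots are taken in an algebraic
closure of $K$.

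\subsection{Clusters of roots}
Suppose first that $k=0$. By equation~\eqref{diff_id}, the only
multiple root of $G$ modulo $p$ is $1$. By
equation~\eqref{one_id}, its multiplicity is three. Hence $F$ is
separable of degree $D$ modulo $p$.

Now let $k\ge1$. We define $m$ and rewrite $G$ according to which
of $a,b,c$ is divisible by $p$:
\begin{equation} \label{three_eq}
\begin{aligned}
p\mid a:&\quad m=n-1,&\quad G&=z(az-b)(z^m-1)+a(z^2-1);\\
p\mid b:&\quad m=n+1,&\quad zG&=(az-b)(z^m-1)+b(z^2-1);\\
p\mid c:&\quad m=n,&\quad G&=(az-b)(z^m-1)+c(z-1).
\end{aligned}
\end{equation}
Set $r=v(m)$. Then $r=k$ for odd $p$. For $p=2$ we have $r=k+1$ if
$n$ is odd, and $r=k-1\ge1$ if $n$ is even.

Let $\ze\in\Ok$ range over the $m/p^r$ solutions of
$\ze^{m/p^r}=1$. The {\em cluster} $C_\ze$ is the set of roots
$\al$ of $F$ with $v(\al-\ze)>0$. Modulo $p$, the polynomial $G$
equals $-bz(z^m-1)$, $a(z^m-1)$, $a(z+1)(z^m-1)$ in the three
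respective cases. Hence every root of $F$ lies in a cluster, with
two exceptions when $p\mid a$: one root reduces to $0$ and one to
$\infty$.

\begin{lem} \label{eisen_lem}
The polynomial $\prod_{\al\in C_\ze}(X+\ze-\al)$ is a product of
Eisenstein polynomials $P_1,\dots,P_s$ over $\Ok$. Their degrees
$q_1\le\dots\le q_s$ are as follows.
$$
\begin{array}{ll}
p\text{ odd}:&\text{the first $k$ terms of }\
q,\ p^2-p,\ p^3-p^2,\dots;\\
p=2,\ n\text{ odd},\ \ze\ne1:&\text{the first $k$ terms of }\
4,4,8,16,\dots;\\
p=2,\ n\text{ odd},\ \ze=1:&\text{the first $k-1$ terms of }\
4,8,16,\dots;\\
p=2,\ n\text{ even},\ \ze\ne1:&\text{the first $k$ terms of }\
1,1,2,4,\dots;\\
p=2,\ n\text{ even},\ \ze=1:&\text{the first $k-2$ terms of }\
2,4,8,\dots.
\end{array}
$$
In the first line $q=p$ if $\ze\ne\pm1$, and $q=p-3$ if $\ze=1$;
for $\ze=-1$ we have $q=p+1$ if $p\mid c$, and $q=p-1$ if
$p\mid ab$. A term equal to zero is omitted.

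Moreover, if $i<j$, then the difference of a root of $P_i$ and a
root of $P_j$ has valuation $1/q_j$.
\end{lem}
\begin{proof}
Put $z=\ze+X$. For a polynomial in $\Ok[X]$, let $w_t$ be the
smallest index of a coefficient of valuation at most $t$. This is
its order of vanishing at $X=0$ modulo $p^{t+1}$. It does not
change under multiplication by a polynomial whose constant term is
a unit.

Write $z^m-1=\sum_{i\ge1}u_iX^i$. Then
$v(u_i)=v\binom mi\ge r-v(i)$, with equality if $i$ is a power of
$p$ dividing $m$. So $w_t(z^m-1)=p^{r-t}$ for $0\le t\le r$. For
$t\le k-1$ the last terms in equations~\eqref{three_eq} vanish
modulo $p^{t+1}$. The factor $az-b$ has a unit constant term unless
$p\mid c$ and $\ze\equiv-1\pmod p$. Outside this case we obtain
$$
w_t(G)=p^{r-t},\qquad 0\le t\le k-1.
$$
If $p$ is odd, $p\mid c$ and $\ze=-1$, then $az-b=aX-c$. Hence
$w_t(G)=p^{r-t}+1$ for $0\le t\le k-1$. If $p=2$, $n$ is even and
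$\ze=1$, then $az-b=aX-2$. The coefficient $au_{i-1}-2u_i$ of
$(az-b)(z^m-1)$ has valuation greater than $t$ for $i\le2^{r-t}$.
For $i=2^{r-t}+1$ and $t<r$ its valuation is $t$, since $i$ is odd.
Hence $w_t(G)=2^{r-t}+1$ for $0\le t\le k-2$.

Let $\mu$ be the index of the lowest nonzero coefficient of
$G(\ze+X)$, and let $\kappa$ be its valuation. For $\ze\ne\pm1$,
equations~\eqref{three_eq} give $(\mu,\kappa)=(0,k)$. For odd $p$
and $\ze=-1$, equation~\eqref{minus_id} gives $(0,k)$ if $p\mid c$
and $(1,k)$ if $p\mid ab$. For $\ze=1$, equation~\eqref{one_id}
gives $\mu=3$. Here $\kappa=k-1$ if $p=3$, $\kappa=k-2$ if $p=2$
and $n$ is even, and $\kappa=k$ otherwise.

The descending part of the Newton polygon of $G(\ze+X)/X^\mu$ is,
up to a horizontal shift, the lower convex hull of the points
$$
(\mu,\kappa),\ (w_{\kappa-1},\kappa-1),\ \dots,\ (w_0,0).
$$
The horizontal gaps between consecutive points are the numbers
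listed in the lemma. The only exception is the case $p=2$, $n$ odd,
$\ze=1$, where there is an additional first gap of length $1$. It
accounts for the root $z=-1$ of $G$, which is not a root of $F$.
The gaps are nondecreasing, so all the points lie on the polygon.
An edge of height one and length $q_j$ yields an Eisenstein factor
whose roots have valuation $1/q_j$. This proves all the claims when
the gaps are distinct.

Equal gaps occur only for $p=2$, $\ze\ne1$, $k\ge2$, where
$q_1=q_2\in\{1,4\}$. Write $q=q_1$. We substitute $X=2^{1/q}Y$ in
$G(\ze+X)$, divide by $2^k$, and reduce. The result is
$c_0+c_1Y^q+c_2Y^{2q}$ with $c_0c_1c_2\ne0$, and the quadratic
$c_0+c_1y+c_2y^2$ is separable in characteristic two. Thus the $2q$
roots $X$ of valuation $1/q$ fall into two classes of $q$ roots,
according to the residue of $X^q/2$. The residue field of $K$ is
algebraically closed, so each class is Galois stable. It is
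therefore the set of roots of an Eisenstein polynomial. For roots
in different classes the residues of $Y$ differ, so their
difference has valuation $1/q$.
\end{proof}

\subsection{The valuation of the resultant}

\begin{prop} \label{upper_prop}
Let $F=fg$, where $f,g$ are factors of $F$ and $\deg f=d$. Then for
every prime $p$
$$
v\bigl(\Res(f,g)\bigr)\le\sum_{i=1}^{k-1}\min(d,D/p^i),
\qquad k=v(N).
$$
\end{prop}
\begin{proof}
The polynomials $f,g$ are primitive. Hence a pair of roots, one of
$f$ and one of $g$, contributes to the valuation of the resultant
only if the two roots have the same reduction in the projective
line. For $k=0$ there are no such pairs. For $k\ge1$ we obtain
$$
v\bigl(\Res(f,g)\bigr)=\sum_\ze\
\sum_{\substack{\al,\be\in C_\ze\\ f(\al)=g(\be)=0}}v(\al-\be).
$$

Fix $\ze$, and let $d_\ze$ be the number of roots of $f$ in
$C_\ze$. Each $P_j$ is irreducible over $K$, so it belongs entirely
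to $f$ or entirely to $g$. Let $t_j$ be the number of roots of
$P_1\cdots P_{j-1}$ that belong to the other one of these two
polynomials. By Lemma~\ref{eisen_lem}, the inner sum equals
$\sum_jq_j\cdot t_j/q_j=\sum_jt_j$. We claim that
\begin{equation} \label{t_eq}
t_j\le\min(d_\ze,\ q_1+\dots+q_{j-1}).
\end{equation}
This is clear if $P_j$ belongs to $g$. If $P_j$ belongs to $f$, we
use the inequality $q_1+\dots+q_{j-1}\le q_j$, which holds in each
line of Lemma~\ref{eisen_lem}, and $q_j\le d_\ze$.

Let $\si_\ze(i)$ be the number of roots that remain in $C_\ze$
after the last $i$ of the $P_j$ are discarded. It is zero for
$i\ge s$, and $s\le k$. By equation~\eqref{t_eq},
$$
v\bigl(\Res(f,g)\bigr)\le
\sum_{i=1}^{k-1}\sum_\ze\min(d_\ze,\si_\ze(i))
\le\sum_{i=1}^{k-1}\min\Bigl(d,\sum_\ze\si_\ze(i)\Bigr).
$$
Let $1\le i\le k-1$. For $\ze\ne\pm1$ we have
$\si_\ze(i)=p^{r-i}$. For odd $p$ we have $\si_1(i)=p^{r-i}-3$,
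and $\si_{-1}(i)\le p^{r-i}+1$ if $\ze=-1$ occurs. For $p=2$ and
odd $n$ we have $\si_1(i)=2^{r-i}-4$. In these cases
$$
\sum_\ze\si_\ze(i)\le m/p^i-2\le D/p^i,
$$
since $m-D\le4$. For $p=2$ and even $n$ we have
$\si_1(i)\le2^{r-i}-1$. The sum is then at most
$n/2^i-1\le D/2^i$.
\end{proof}

\section{The resultant of two factors: A lower bound} \label{real}

We return to the complex roots. Set
$$
L(T)=(T-2)\log2+\log(T/3).
$$

\begin{prop} \label{lower_prop}
Suppose that $F$ is reducible. Let $f$ be an irreducible factor of
the smallest degree $d$, and set $g=F/f$, $T=D/d\ge2$.

\noindent {\em 1}. The number $N$ has at least two distinct prime
divisors greater than $3$.

\noindent {\em 2}. We have
$$
\frac1d\log|\Res(f,g)|>\frac13\log N+L(T).
$$
\end{prop}
\begin{proof}
By Lemma~\ref{lead_lem}, the leading coefficients of $f$ and $g$
are coprime and greater than $1$. So $a$ has at least two prime
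divisors, and $N=abc$ has at least four. This proves claim~1. It
also shows that $a\ge6$, and hence $n\ge13$. Then $2^{n-1}>c^2$,
and claim~2 of Lemma~\ref{lead_lem} gives $d\ge4$.

Let $\al_1,\dots,\al_d$ be the roots of $f$, let $\ell$ be its
leading coefficient, and put
$\Delta=\prod_{i\ne j}|\al_i-\al_j|$. Since
$F'(\al_j)=f'(\al_j)g(\al_j)$ and
$\prod_j|f'(\al_j)|=\ell^d\Delta$, we have
\begin{equation} \label{res_eq}
|\Res(f,g)|=\ell^{D-d}\prod_j|g(\al_j)|
=\frac{\ell^{D-2d}}{\Delta}\prod_j|F'(\al_j)|.
\end{equation}

Let $\al$ be a root of $F$. For $n\ge13$ we have
$$
ab|\al-1|^2/\eta^2>(n^2-1)\sin^2(\pi/n)>9.
$$
Thus $|a\al-b|^2<\frac{10}9ab|\al-1|^2$, by
equation~\eqref{abs_id}. Also
$$
\bigl(n\sqrt{ab}\bigr)^3=n^2\sqrt{n^2-1}\cdot N/2>D^3N/2.
$$
Equation~\eqref{diff_id} now yields
\begin{equation} \label{der_eq}
|F'(\al)|=\frac{nab}{|a\al-b|\,|\al-1|\,|\al+1|^\ep}
>\frac{\sqrt{0.9}\,D\,(N/2)^{1/3}}{|\al-1|^2\,|\al+1|^\ep}.
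\end{equation}

By Hadamard's inequality, the squared modulus of the Vandermonde
determinant of $s$ points on the unit circle is at most $s^s$. We
apply this to the $\al_j$ together with $1$, and then together with
$\pm1$:
$$
\Delta\prod_j|\al_j-1|^2\le(d+1)^{d+1},\qquad
\Delta\prod_j|\al_j-1|^2|\al_j+1|^2\le\tfrac14(d+2)^{d+2}.
$$
The second bound is larger than the first. Taking their geometric
mean, we obtain for both values of $\ep$
\begin{equation} \label{had_eq}
\Delta\prod_j|\al_j-1|^2|\al_j+1|^\ep
\le\tfrac12(d+1)^{(d+1)/2}(d+2)^{(d+2)/2}<(2.21\,d)^d.
\end{equation}
To check the last inequality, divide it by $d^d$. For $d=4$ its two
sides become $23.58\ldots$ and $23.85\ldots$. For $d\ge6$ the left
side is at most $\frac12(e(d+2))^{3/2}$, which is less than
$2.21^d$.

We have $\sqrt{0.9}\cdot2^{-1/3}/2.21>1/3$, $\ell\ge2$ and
$D\ge2d$. Hence equations~\eqref{res_eq}, \eqref{der_eq}
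and~\eqref{had_eq} give
$$
|\Res(f,g)|>2^{D-2d}\bigl(TN^{1/3}/3\bigr)^d,
$$
which is claim~2.
\end{proof}

\section{A sum over primes and the irreducibility theorem}
\label{irred}

For a positive integer $N=\prod p^{k_p}$ and a real number $T\ge2$,
set
$$
W_N(T)=\sum_{p\mid N}\Bigl(\sum_{i=1}^{k_p-1}\min(1,T/p^i)
-\frac{k_p}3\Bigr)\log p.
$$
To estimate this sum we use the Chebyshev functions
$\vartheta(x)=\sum_{p\le x}\log p$ and
$\psi(x)=\sum_{p^i\le x}\log p$. By Theorems~12 and~13 of Rosser
and Schoenfeld \cite{RS}, for all $x>0$
\begin{equation} \label{rs_eq}
\psi(x)<1.04\,x,\qquad\psi(x)-\vartheta(x)<1.43\sqrt x.
\end{equation}

\begin{lem} \label{prime_lem}
If $N$ has at least two distinct prime divisors greater than $3$,
then $W_N(T)<L(T)$ for all $T\ge2$.
\end{lem}
\begin{proof}
Write $x_+=\max(x,0)$. For $p\mid N$, the coefficient of $\log p$
in $W_N(T)$ is at most
$$
\omega_p(T)=-\frac13+\sum_{i\ge1}
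\Bigl(\min(1,T/p^i)-\frac13\Bigr)_+.
$$

Let first $T\ge9$. We have
$$
\omega_p(T)\le\Bigl(\min(1,T/p)-\frac23\Bigr)_+
+\sum_{i\ge2}\Bigl(\min(1,T/p^i)-\frac13\Bigr)_+.
$$
For $\lambda>1$, the number $(\min(1,T/y)-1/\lambda)_+$ is the
integral of $T/x^2$ over the set of $x\in[T,\lambda T]$ with
$x\ge y$. Summing over all primes and using
equation~\eqref{rs_eq}, we obtain
\begin{align*}
W_N(T)&\le T\int_T^{3T/2}\frac{\psi(x)}{x^2}\,dx
+T\int_{3T/2}^{3T}\frac{\psi(x)-\vartheta(x)}{x^2}\,dx\\
&\le1.04\,T\log\tfrac32
+2.86\bigl(\sqrt{2/3}-\sqrt{1/3}\bigr)\sqrt T
<0.422\,T+0.684\sqrt T.
\end{align*}
At $T=9$ the last expression equals $5.85$, while $L(9)>5.95$. For
$T\ge9$ its derivative is less than $\log2<L'(T)$. This settles the
range $T\ge9$.

The remaining range is handled by the following table of values of
$\omega_p(T)$. The blank entries, and the values for $p\ge17$, are
negative.
$$
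\renewcommand{\arraystretch}{1.35}
\begin{array}{c|cccccc|c|c}
T&p=2&3&5&7&11&13&W_N(T)<&L(T)>\\ \hline
2&\frac12&0&-\frac4{15}&-\frac13&&&-0.73&-0.41\\
3&\frac{19}{24}&\frac13&-\frac1{15}&-\frac5{21}&&&0.35&0.69\\
4&\frac76&\frac49&\frac2{15}&&&&1.52&1.67\\
5&\frac{31}{24}&\frac59&\frac13&\frac1{21}&&&2.14&2.59\\
9&\frac{91}{48}&1&\frac9{25}&\frac13&\frac5{33}&\frac1{39}&4.08&5.95
\end{array}
$$
In each row the bound for $W_N(T)$ is the sum of
$\omega_p(T)\log p$ over the displayed entries, rounded up. For
$T=4,5,9$ we have only discarded negative terms. For $T=2,3$ the
numbers $\omega_p(T)\log p$ with $p\ge5$ are negative and decrease
with $p$. By assumption, $N$ is divisible by two such primes, and
together they contribute no more than $5$ and $7$ would.

The functions $W_N$ and $L$ are nondecreasing, and
$L(7)>4.31>W_N(9)$. So the claim holds on $[7,9]$. We now know it
at $T=2,3,4,5,7$. Between two consecutive points of this list,
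$W_N$ is affine and $L$ is concave. Hence it holds on $[2,7]$ as
well.
\end{proof}

\begin{thm} \label{irred_thm}
Let $n\ge4$. The polynomial
$$
(n-1)(z^{n+1}-1)-(n+1)(z^n-z),
$$
divided by $(z-1)^3$ if $n$ is even and by $(z-1)^3(z+1)$ if $n$ is
odd, is irreducible over $\Q$.
\end{thm}
\begin{proof}
The quotient is a constant multiple of $F$. Suppose that $F$ is
reducible, and let $f,g,d,T$ be as in Proposition~\ref{lower_prop}.
The resultant of $f$ and $g$ is a nonzero integer. Summing the
bounds of Proposition~\ref{upper_prop} over all primes, we get
$$
\frac1d\log|\Res(f,g)|\le\frac13\log N+W_N(T).
$$
By Proposition~\ref{lower_prop}, $W_N(T)>L(T)$, and $N$ has two
distinct prime divisors greater than $3$. This contradicts
Lemma~\ref{prime_lem}.
\end{proof}

\section{Unconditional consequences for billiards and floating}
\label{impli}

\subsection{Tables with a constant angle caustic}
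For $n\ge4$ and $0<\tau\le1$, let $\Om_{n,\tau}$ be the convex body
with the support function
$$
h(\theta)=1-\frac{\tau\cos n\theta}{n^2-1}.
$$
Its radius of curvature is $h+h''=1+\tau\cos n\theta$. The bodies
with $\tau<1$ are regular and real analytic; up to a rigid motion
they are the examples of \cite{Gut}. The limiting body $\Om_{n,1}$
is not regular.

\begin{thm} \label{billiard_thm}
Let $\Om$ be a convex body other than a disc.

\noindent {\em 1}. The number $\pi/2$ is a constant angle of $\Om$
if and only if $\Om$ has constant width.

\noindent {\em 2}. A number $\de\ne\pi/2$ is a constant angle of
$\Om$ if and only if there are $n\ge4$ and $0<\tau\le1$ such that
$\de\in A_n$ and $\Om$ is similar to $\Om_{n,\tau}$. The integer
$n$ is determined by $\de$, and the pair $n,\tau$ is determined by
$\Om$.

\noindent {\em 3}. The set of all constant angles of $\Om$ is
empty, or is $\{\pi/2\}$, or is one of the sets $A_n$, $n\ge4$.
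\end{thm}
\begin{proof}
By Proposition~\ref{fourier_prop}, $\pi/2$ is a constant angle
exactly when $h_n=0$ for all even $n\ge2$. This means that
$h(\theta)+h(\theta+\pi)$ is constant, which proves the classical
claim~1.

Let $\de\ne\pi/2$ be a constant angle. Since $\Om$ is not a disc,
$h_n\ne0$ for some $n\ge2$. Then $\de\in A_n$, so $n\ge4$. By
Theorem~\ref{disjoint_thm} and the symmetry of the sets $A_j$, the
angle $\de$ lies in no other $A_j$. Hence $h_j=0$ for all $j\ge2$
other than $n$. A translation removes the first harmonic. After a
rotation and a dilation, $h=1-\tau\cos n\theta/(n^2-1)$ with
$\tau>0$. This is a support function exactly when $h+h''\ge0$, that
is, when $\tau\le1$. The index $n$ and the number
$\tau=2(n^2-1)|h_n|/h_0$ are invariant under similarities.

Conversely, Proposition~\ref{fourier_prop} shows that the set of
constant angles of $\Om_{n,\tau}$ is $A_n$. Claims~2 and~3 follow.
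\end{proof}

Thus a noncircular regular table with a caustic $\Ga_\de$,
$\de\ne\pi/2$, is one of the $\Om_{n,\tau}$ up to similarity, and
it has exactly $n-2$ invariant curves of constant angle. The next
theorem concerns their rotation numbers $\de/\pi$. Its second claim
strengthens the irrationality proved in \cite{Cyr}.

\begin{thm} \label{angles_thm}
Let $n\ge4$, and let $\de_1,\dots,\de_M$ be the elements of $B_n$,
so that $M=\lfloor n/2\rfloor-1$.

\noindent {\em 1}. The numbers $\cos2\de_1,\dots,\cos2\de_M$ form a
complete set of conjugate algebraic numbers of degree $M$.

\noindent {\em 2}. The numbers $1,\de_1/\pi,\dots,\de_M/\pi$ are
linearly independent over the field of algebraic numbers.
\end{thm}
\begin{proof}
We have $F(z)=z^MR(z+1/z)$, where $R\in\Z[y]$ has the roots
$2\cos2\de_j$. A factorization of $R$ would give one of $F$. So
claim~1 follows from Theorem~\ref{irred_thm}.

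Put $\al_j=e^{2i\de_j}$, and suppose that
$m_0\pi+\sum_jm_j\de_j=0$ with integer coefficients. Then
$\prod_j\al_j^{m_j}=1$. Choose a prime $p\mid a$. For any extension
of the $p$-adic valuation to the splitting field of $F$, exactly
one root has positive valuation, its inverse has negative
valuation, and the other roots are units; see
section~\ref{padic}. By Theorem~\ref{irred_thm}, the Galois group
is transitive on the roots. So we can choose the extension in such
a way that the root of positive valuation is any given $\al_j$.
Hence $m_j=0$ for all $j\ge1$, and then $m_0=0$.

Thus $i\pi,2i\de_1,\dots,2i\de_M$ are logarithms of algebraic
numbers that are linearly independent over $\Q$. By Baker's theorem
\cite[Theorem~2.1]{Bak}, such logarithms are linearly independent
over the algebraic numbers.
\end{proof}

\subsection{Floating cylinders}
A cylinder with a regular cross-section $\Om$ floats in neutral
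equilibrium in every orientation with the contact angle $\ga$
exactly when $\pi-\ga$ is a constant angle of $\Om$; see
\cite{Gut}. We adopt this condition for all convex bodies. At a
corner, this amounts to measuring the contact angle against a
supporting line.

\begin{thm} \label{float_thm}
Let $\Om$ be a convex body, and let $0<\ga<\pi$. The cylinder with
the cross-section $\Om$ floats in neutral equilibrium in every
orientation with the contact angle $\ga$ if and only if one of the
following holds.

\noindent {\em 1}. The body $\Om$ is a disc.

\noindent {\em 2}. We have $\ga=\pi/2$, and $\Om$ has constant
width.

\noindent {\em 3}. We have $\ga\ne\pi/2$ and $\tan n\ga=n\tan\ga$
for some, necessarily unique, integer $n\ge4$, and $\Om$ is similar
to $\Om_{n,\tau}$ with $0<\tau\le1$.
\end{thm}
\begin{proof}
Every angle is a constant angle of a disc. For other bodies, apply
Theorem~\ref{billiard_thm} with $\de=\pi-\ga$, and use the symmetry
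of $A_n$ about $\pi/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ASTW} T. Aougab, X. Sun, S. Tabachnikov, Y. Wang,
{\em On curves and polygons with the equiangular chord property},
Pacific J. Math. {\bf 274} (2015); arXiv:1311.0817.

\bibitem{Bak} A. Baker, {\em Transcendental Number Theory},
Cambridge University Press, 1975.

\bibitem{Bia} M. Bialy, {\em Gutkin billiard tables in higher
dimensions and rigidity}, Nonlinearity {\bf 31} (2018);
arXiv:1710.02919.

\bibitem{BFLT} A. Borisov, M. Filaseta, T. Y. Lam, O. Trifonov,
{\em Classes of polynomials having only one non-cyclotomic
irreducible factor}, Acta Arith. {\bf 90} (1999), 121--153.

\bibitem{Cyr} V. Cyr, {\em A number theoretic question arising in
the geometry of plane curves and in billiard dynamics}, Proc. Amer.
Math. Soc. {\bf 140} (2012), 3035--3040.

\bibitem{Deng1} Z. Deng, {\em A proof of the common root conjecture
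for Legendre polynomials}, arXiv:2609.22330.

\bibitem{Deng2} Z. Deng, {\em A proof of the irreducibility
conjecture for Legendre polynomials}, arXiv:2609.22336.

\bibitem{Finn} R. Finn, {\em Floating bodies subject to capillary
attractions}, J. Math. Fluid Mech. {\bf 11} (2009), 443--458.

\bibitem{Gut} E. Gutkin, {\em Capillary floating and the billiard
ball problem}, J. Math. Fluid Mech. {\bf 14} (2012), 363--382.
Numbering refers to arXiv:1012.2448.

\bibitem{ND} K.-H. Nguyen-Dang, {\em Arithmetic of Jacobi
polynomials}, arXiv:2611.35364.

\bibitem{RS} J. B. Rosser, L. Schoenfeld, {\em Approximate formulas
for some functions of prime numbers}, Illinois J. Math. {\bf 6}
(1962), 64--94.

\bibitem{Tab} S. Tabachnikov, {\em Tire track geometry: variations
on a theme}, Israel J. Math. {\bf 151} (2006), 1--28.

\end{thebibliography}

\end{document}
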